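\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{{\mathbb K}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Invariant subspaces in $L^0$]{Invariant subspaces of weighted composition operators on the space of measurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^0$ be the space of real or complex measurable functions on a non-atomic standard probability space, with convergence in measure. We prove that the operator $f\mapsto w\cdot (f\circ\sigma)$ has a non-trivial closed invariant subspace in $L^0$ for every measure preserving transformation $\sigma$ and every measurable weight $w$. If $w\neq 0$ and $\sigma$ is ergodic with zero entropy, for instance an irrational rotation, then the subspace can be taken hyperinvariant. The proofs rely on Kwapie\'n's description of the operators on $L^0$, on a random construction, and on Sinai's factor theorem.
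\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the invariant subspace problem for weighted composition operators
\begin{equation}\label{E:T}
Tf = w\cdot (f\circ\sigma),
\end{equation}
where $\sigma$ is a measure preserving transformation of a probability space and $w$ is a measurable function. With no restriction on $w$, the natural domain of $T$ is the space $L^0$ of all measurable functions. (Recall that a subspace is {\em non-trivial} if it is neither $\{0\}$ nor the whole space, and {\em hyperinvariant} for $T$ if it is invariant under all operators commuting with $T$.)

Operators of the form \eqref{E:T} have been test cases for the invariant subspace problem since the 1950s, when Bishop proposed irrational rotations of $[0,1)$ with the weight $w(x)=x$ as possible counterexamples on $L^2$. Davie \cite{Da} found hyperinvariant subspaces for almost every angle, and MacDonald \cite{Ma} extended his theorem to a class of regular weights. Bishop's operators have now been dealt with for all angles \cite{GM}, \cite{Tc}. More generally, Gallardo-Guti\'errez and Monsalve-L\'opez \cite{GM}, using \cite{HS}, obtain hyperinvariant subspaces in $L^2$ when $\sigma$ is ergodic, $w$ is bounded, and $\log|w|$ is integrable. Without the integrability condition, a weighted rotation may have no non-trivial invariant projection in the associated von Neumann algebra \cite{Op}. As for general operators, the counterexamples of Enflo \cite{En} and Read \cite{Re} were recently followed by counterexamples on Hilbert space \cite{An} and on reflexive $L^p$ spaces \cite{Qu}.

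These results do not decide the problem in $L^0$. A proper closed subspace of $L^2$ can be dense in $L^0$; every hyperplane is. Moreover, $L^0$ has no non-zero continuous linear functionals and no non-zero compact endomorphisms, so the usual sources of invariant subspaces are missing. See \cite{KPR} for the linear theory of $L^0$, and \cite{Sh} for hypercyclic operators on it. We know of no earlier result on invariant subspaces of \eqref{E:T} in $L^0$, even for Bishop's operators, beyond the evident cases, such as those with an eigenvector.

We solve the problem in $L^0$ for all operators \eqref{E:T}: each of them has a non-trivial closed invariant subspace; see Theorem~\ref{T:all}. Nothing is assumed about the size or regularity of $w$, or about arithmetic or spectral properties of $\sigma$. For ergodic $\sigma$ of zero entropy and $w\neq 0$, we find a hyperinvariant subspace; see Theorem~\ref{T:zero} and Corollary~\ref{C:hyper}. We do not settle the problem for arbitrary operators on $L^0$, nor for non-singular $\sigma$ without an equivalent invariant probability measure. The functions we construct have very heavy tails, and they give no information on $L^p$ for $p>0$.

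In both theorems we build, as an infinite sum, a function $f$ from which the constant $1$ cannot be approximated. By Kwapie\'n's theorem \cite{Kw}, an operator $S$ on $L^0$ computes $Sf(x)$ from the values of $f$ at finitely many points. If $S$ commutes with $T$, these points move along orbits of $\sigma$ together with $x$. Each summand of $f$ is chosen so that a successful use of $K_{m+1}$ points on a long piece of an orbit yields a successful use of a smaller number $K_m$ of points on shorter pieces. Descending to $m=0$ gives a contradiction. When the entropy is zero, the summands are chosen at random, and a count of orbit pieces shows that one choice works for all $S$. This count is a finite form of the principle that zero entropy systems are disjoint from independent processes \cite{Fu}. When the entropy is positive, Sinai's theorem \cite{Si} supplies the randomness inside the system.

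\subsection*{Notation and conventions}
Throughout, $\mu$ is a non-atomic Borel probability measure on a standard Borel space $X$, and $\K$ is $\mathbb R$ or $\mathbb C$. The space $L^0=L^0(\mu,\K)$ carries the topology of convergence in measure. Operators are linear and continuous. An {\em automorphism} is a measure preserving Borel bijection of $X$. For $T$ as in \eqref{E:T}, we put $w_i=\prod_{0\leq l<i}w\circ\sigma^l$, so that
\begin{equation}\label{E:coc}
T^if=w_i\cdot(f\circ\sigma^i)\quad\hbox{and}\quad w_{s+i}(x)=w_s(x)\,w_i(\sigma^sx).
\end{equation}
Intervals of indices, such as $[0,N)$, consist of integers. For $A\subseteq X$, let
\[
\fr_N(A,x)=\frac1N\,|\{i\in[0,N)\colon \sigma^ix\in A\}|.
\]
The integral of $\fr_N(A,\cdot)$ is $\mu(A)$. In both proofs we use the numbers
\[
\e_m=\frac{2^{-m}}{100}\quad\hbox{and}\quad \zeta_m=8\sum_{0\leq l<m}\e_l<\frac14,\qquad m\geq0.
\]

\section{Transformations of zero entropy}\label{S:zero}

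In this section, $\sigma$ is an ergodic automorphism of zero entropy and $T$ is given by \eqref{E:T}.

\subsection{Statement of the result}

\begin{theorem}\label{T:zero}
Assume that $w$ vanishes nowhere. There is a strictly positive $f\in L^0$ such that, for every operator $S$ on $L^0$ commuting with $T$,
\[
\mu(\{|Sf-1|<1/4\})\leq 1/4 .
\]
\end{theorem}

\begin{corollary}\label{C:hyper}
If $w$ is not almost everywhere zero, then $T$ has a non-trivial closed hyperinvariant subspace in $L^0$. In particular, this holds for $Tf(x)=w(x)f(x+\alpha)$ on $L^0({\mathbb R}/{\mathbb Z})$, for every irrational $\alpha$ and every non-zero $w\in L^0$.
\end{corollary}

\begin{proof}
If $w$ vanishes on a set of positive measure, take the closure of the range of $T$. Otherwise, take the closure of $\{Sf\colon ST=TS\}$, with $f$ from Theorem~\ref{T:zero}. This subspace is hyperinvariant, contains $f$, and does not contain $1$.
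\end{proof}

\subsection{Background results}

The first result is Kwapie\'n's theorem \cite{Kw}; see also \cite[Theorem 8.4]{KPR}. The complex case follows from the real one by taking real and imaginary parts.

\begin{proposition}\label{P:Kw}
Let $S$ be an operator on $L^0$. There are Borel functions $g_n\colon X\to\K$ and Borel maps $\pi_n\colon X\to X$, $n\in\mathbb N$, such that preimages of null sets under $\pi_n$ are null, the set $\{n\colon g_n(x)\neq0\}$ is finite for almost every $x$, and
\[
Sh=\sum_n g_n\cdot(h\circ\pi_n)\quad\hbox{for }h\in L^0 .
\]
\end{proposition}

The second one is the bounded differences inequality \cite{Mc}.

\begin{proposition}\label{P:Mc}
Let $Z$ be a real function of at most $r$ independent random variables. Assume that changing one variable changes $Z$ by at most $c$. Then ${\mathbb P}(Z\geq{\mathbb E}Z+t)\leq\exp(-2t^2/(rc^2))$ for $t>0$.
\end{proposition}

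The entropy assumption enters only through the following standard fact.

\begin{lemma}\label{L:tower}
Let $\mathcal P$ be a finite Borel partition of $X$ and let $\theta,\alpha\in(0,1)$. For all large $N$, there are a finite Borel partition $\mathcal Q$ refining $\mathcal P$ and a family ${\mathcal Q}_0\subseteq\mathcal Q$ such that $|{\mathcal Q}_0|\leq e^{\theta N}$, $\mu(\bigcup{\mathcal Q}_0)>1-\alpha$, and, for each $Q\in{\mathcal Q}_0$, the sets $\sigma^iQ$, $i\in[0,N)$, are distinct elements of $\mathcal Q$.
\end{lemma}

\begin{proof}
Fix an integer $q>3/\alpha$. Put $h=qN$ and ${\mathcal P}^h=\bigvee_{0\leq i<h}\sigma^{-i}\mathcal P$. By the Shannon--McMillan theorem, for large $N$, some ${\mathcal A}\subseteq{\mathcal P}^h$ with $|{\mathcal A}|\leq e^{\theta N/2}$ covers measure greater than $1-\alpha/3$. The strong form of Rokhlin's lemma gives a set $D$, independent of ${\mathcal P}^h$, such that the sets $\sigma^lD$, $l\in[0,h)$, are disjoint and cover measure greater than $1-\alpha/3$. (See \cite{Shi} for both results.) Let $\mathcal Q$ consist of the non-empty sets $\sigma^l(D\cap A)$, with $A\in\mathcal A$ and $l\in[0,h)$, and of the traces of $\mathcal P$ on the rest of $X$. Let ${\mathcal Q}_0$ consist of those $\sigma^l(D\cap A)$ with $l\leq h-N$. Then $|{\mathcal Q}_0|\leq he^{\theta N/2}\leq e^{\theta N}$ for large $N$, and $\mu(\bigcup{\mathcal Q}_0)>(1-\alpha/3)^3>1-\alpha$.
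\end{proof}

We pass from short pieces of orbits to long ones by double counting.

\begin{lemma}\label{L:count}
Let $I\subseteq[0,N)$ and $n\geq1$. If $|I\cap[s,s+n)|\leq\zeta n$ for all but at most $\alpha N$ indices $s\in[0,N)$, then $|I|\leq(\zeta+\alpha)N+n$.
\end{lemma}

\begin{proof}
Each $i\in I$ with $i\geq n$ lies in $n$ of these intervals. Thus $(|I|-n)n\leq\zeta nN+\alpha Nn$.
\end{proof}

\subsection{Description of the random summands}

For $m\geq0$, let $\rho_m=(1+2^{-m})/4$, and note that $\rho_{m+1}+5\e_m\leq\rho_m$. Fix increasing sequences of positive integers $K_m$ and $R_m$ with
\begin{equation}\label{E:KR}
(1-\e_m)^{K_m}\leq\e_m\quad\hbox{and}\quad K_{m+1}\Bigl(1+\log_2\frac{3K_{m+1}}{\e_m}\Bigr)\leq\e_mR_m ,
\end{equation}
and put $B_m=2^{m+R_m}+2$. It matters that all these numbers are fixed before the construction begins.

For an integer $M\geq0$, let $\nu_{m,M}$ be the probability distribution which, for each $r=1,\dots,R_m$, gives mass $(1-\e_m)/R_m$ to $2^{-m-r}$ and mass $\e_m/R_m$ to $2^{M+r}$. The small values will detect large coefficients, and the rare large values will detect the presence of many coefficients.

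\begin{lemma}\label{L:anti}
Let $k\leq K_{m+1}$, and let $\xi_1,\dots,\xi_k$ be independent with distribution $\nu_{m,M}$. Let $t,d_1,\dots,d_k\in\K$ and $0<\rho\leq1$. Then
\[
{\mathbb P}\Bigl(\Bigl|t+\sum_jd_j\xi_j\Bigr|\leq\rho\Bigr)\leq2\e_m ,
\]
unless all of the following conditions hold:
\begin{enumerate}
\item[(i)] $|t|\leq\rho+\e_m$;
\item[(ii)] $|d_j|\leq B_m-2$ for all $j$;
\item[(iii)] $|d_j|\geq2^{-M}$ for at most $K_m$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the event in the statement. Put $\eta=\e_m/K_{m+1}$, and let $E'$ be the event that $|d_j\xi_j|\geq\eta$ for some $j$. Fix $j$, condition on the variables other than $\xi_j$, and set $u=t+\sum_{l\neq j}d_l\xi_l$. If $E$ occurs and $|d_j\xi_j|\geq\eta$, then
\[
\max(\eta,|u|-1)\leq|d_j\xi_j|\leq|u|+1 .
\]
The ratio of the two bounds is at most $3/\eta$. The values of $\xi_j$ are powers of $2$, so at most $1+\log_2(3/\eta)$ of them qualify, and each has probability at most $1/R_m$. Summing over $j$ and using \eqref{E:KR}, we get ${\mathbb P}(E\cap E')\leq\e_m$.

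If (i) fails, then $E\subseteq E'$. If (ii) fails, then $E'$ is certain. If (iii) fails, then with probability at least $1-(1-\e_m)^{K_m}\geq1-\e_m$ there is $j$ with $|d_j|\geq2^{-M}$ and $\xi_j>2^M$, and then $E'$ occurs. In each case ${\mathbb P}(E)\leq2\e_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:zero}}

A {\em configuration of size $k\geq 0$ in a set $Y\subseteq X$} consists of points $x,y_1,\dots,y_k\in Y$ and scalars $c_1,\dots,c_k$. Its {\em coefficients} are
\[
b_j(i)=c_j\,\frac{w_i(y_j)}{w_i(x)},\qquad 1\leq j\leq k,\ i\geq0 .
\]
Once a function $f_m$ has been defined, we call $i$ an {\em $m$-hit} of the configuration if
\[
|b_j(i)|\leq B_m\hbox{ for all }j\quad\hbox{and}\quad\Bigl|\sum_jb_j(i)f_m(\sigma^iy_j)-1\Bigr|\leq\rho_m .
\]

\smallskip

\noindent{\bf Construction of the function.} We find non-negative simple Borel functions $f_m$, Borel sets $Y_m$, and positive integers $N_m$ such that
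\begin{enumerate}
\item[(A1)] $\mu(X\setminus Y_m)<\e_m/(K_{m+1}+1)$;
\item[(A2)] each configuration of size at most $K_m$ in $Y_m$ has at most $\zeta_mN_m$ $m$-hits in $[0,N_m)$;
\item[(A3)] $f_{m+1}>f_m$ and $\mu(\{f_{m+1}-f_m>2^{-m}\})\leq2\e_m$.
\end{enumerate}
Start with $f_0=0$, $Y_0=X$, and $N_0=1$; there are no $0$-hits. Assume that $f_m$, $Y_m$, and $N_m$ are given, and abbreviate
\[
\e=\e_m,\quad K=K_{m+1},\quad B=B_{m+1},\quad n=N_m,\quad F=1+\max f_m,\quad \kappa=\e^2/K^3 .
\]

{\em Step 1.} We choose the parameters and the set $Y_{m+1}$. By (A1), there is $C\geq1$ such that the complement of
\begin{equation}\label{E:Y'}
Y'=\{y\in Y_m\colon C^{-1}\leq|w_i(y)|\leq C\hbox{ for all }i\in[0,n)\}
\end{equation}
has measure less than $\e/(K+1)$. Choose, in this order, an integer $M\geq0$ and numbers $\tau,\gamma>0$ with
\begin{equation}\label{E:par}
2^{1-M}KC^4F\leq\e,\qquad K\tau(F+2^{M+R_m})\leq\e,\qquad (1+\gamma)^5-1\leq\frac{\tau}{BC^4}.
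\end{equation}
Take a finite set $V\subseteq\K$ such that for each $z$ with $\tau\leq|z|\leq B$ there is $v\in V$ with $|v/z-1|\leq\gamma$. Then take an integer $\ell\geq n$ with
\[
K\log(1+\ell|V|)\leq\kappa\ell/3 .
\]

Outside a set of small measure, the vector $(w_i(y))_{i<\ell}$ stays in a compact subset of $(\K\setminus\{0\})^\ell$. Cutting this compact set into small pieces, we get a finite Borel partition $\mathcal P$, and a union $G$ of elements of $\mathcal P$ with $\mu(X\setminus G)<\e/(K+1)$, such that
\begin{equation}\label{E:osc}
\Bigl|\frac{w_i(y')}{w_i(y)}-1\Bigr|\leq\gamma
\end{equation}
whenever $i\in[0,\ell)$ and $y,y'\in G$ lie in the same element of $\mathcal P$. Refining $\mathcal P$, we arrange that $f_m$ is constant on its elements.

For large $N$, Lemma~\ref{L:tower}, applied with $\theta=\kappa/(3K+3)$ and $\alpha=\e_{m+1}/(2K_{m+2}+2)$, gives $\mathcal Q$ and ${\mathcal Q}_0$. Let $Y_{m+1}$ be the set of all $y\in\bigcup{\mathcal Q}_0$ with
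\begin{equation}\label{E:freq}
\fr_N(X\setminus Y',y)\leq\frac{\e}{K+1}\quad\hbox{and}\quad\fr_N(X\setminus G,y)\leq\frac{\e}{K+1}.
\end{equation}
By the ergodic theorem, (A1) holds for $m+1$ when $N$ is large. We fix such an $N=N_{m+1}$ which also satisfies
\[
\ell\leq\e N,\qquad (K+1)\ell(1+\ell|V|)^K\leq e^{\kappa N/3},\qquad e^{-\kappa N}<1/2 .
\]

{\em Step 2.} We approximate all configurations by a small family of patterns. A {\em pattern} consists of sets $Q_1,\dots,Q_k\in{\mathcal Q}_0$, with $k\leq K$, and scalars $a_j(i)$, for $1\leq j\leq k$ and $i\in[0,N)$. We claim that there is a family $\Pi$ of at most $e^{\kappa N}$ patterns with the following property. For each configuration of size $k\leq K$ in $Y_{m+1}$, some pattern in $\Pi$ has $y_j\in Q_j$ for all $j$ and satisfies
\begin{equation}\label{E:appr}
|b_j(i)|\leq B\;\Longrightarrow\;|a_j(i)-b_j(i)|\leq\tau,\qquad 1\leq j\leq k,
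\end{equation}
for all but at most $2\e N$ indices $i\in[0,N)$.

Select once and for all a point in each element of ${\mathcal Q}_0$, and write $\bar y$ for the point selected in the element containing $y$. Consider a configuration. Call $s\in[0,N)$ {\em regular} if $\sigma^sx$ and all $\sigma^sy_j$ lie in $G$. By \eqref{E:freq}, at most $\e N$ indices are not regular, so some residue class modulo $\ell$ contains at most $\e N/\ell$ of them. The intervals $[s,s+\ell)\cap[0,N)$, with $s$ regular and in this class, cover all but at most $\e N+\ell\leq2\e N$ elements of $[0,N)$. Outside these intervals, put $a_j(i)=0$.

Fix one of the intervals and an index $j$. If the interval contains no $i_0$ with $\tau\leq|b_j(i_0)|\leq B$, put $a_j=0$ on it. Otherwise, pick such an $i_0$ and $v\in V$ with $|v/b_j(i_0)-1|\leq\gamma$, and for $i$ in the interval put
\[
a_j(i)=v\,\frac{w_{i-s}(\sigma^s\bar y_j)}{w_{i_0-s}(\sigma^s\bar y_j)}\,\frac{w_{i_0-s}(\sigma^s\bar x)}{w_{i-s}(\sigma^s\bar x)} .
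\]
By \eqref{E:coc}, $b_j(i)$ is given by the same formula with $b_j(i_0),y_j,x$ in place of $v,\bar y_j,\bar x$. The points $\sigma^sy_j$ and $\sigma^s\bar y_j$ lie in one element of $\mathcal P$ contained in $G$, and so do $\sigma^sx$ and $\sigma^s\bar x$. By \eqref{E:osc}, $a_j(i)/b_j(i)$ is therefore a product of five numbers within $\gamma$ of $1$. In both cases \eqref{E:appr} holds on the interval, in the second one by \eqref{E:par}.

The pattern is determined by $k$, by the points $\bar x,\bar y_1,\dots,\bar y_k$, by the residue class, and by one of at most $1+\ell|V|$ choices for each $j$ and each $s$ in the class. So the number of patterns that arise is at most
\[
(K+1)\,e^{(K+1)\theta N}\,\ell\,(1+\ell|V|)^{K(N/\ell+1)}\leq e^{\kappa N},
\]
as claimed.

{\em Step 3.} We choose $f_{m+1}$. Let $\xi_Q$, $Q\in\mathcal Q$, be independent random variables with distribution $\nu_{m,M}$, and let
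\[
f_{m+1}=f_m+\sum_{Q\in\mathcal Q}\xi_Q\chi_Q .
\]
Fix a pattern in $\Pi$. Below, $Q$ ranges over the distinct sets among $Q_1,\dots,Q_k$, and $f_m(\sigma^iQ)$ is the constant value of $f_m$ on $\sigma^iQ$. Put
\[
d_Q(i)=\sum_{j\colon Q_j=Q}a_j(i)\quad\hbox{and}\quad t(i)=\sum_Qd_Q(i)f_m(\sigma^iQ)-1,
\]
and let $E_i$ be the event
\[
\Bigl|t(i)+\sum_Qd_Q(i)\,\xi_{\sigma^iQ}\Bigr|\leq\rho_{m+1}+\e .
\]
Call $i$ {\em exceptional} for the pattern if $t(i)$ and the numbers $d_Q(i)$ satisfy (i)--(iii) of Lemma~\ref{L:anti} with $\rho=\rho_{m+1}+\e$. This notion does not depend on the random variables. Let $Z$ be the number of non-exceptional $i\in[0,N)$ for which $E_i$ occurs.

For fixed $i$, the sets $\sigma^iQ$ are distinct, so Lemma~\ref{L:anti} gives ${\mathbb E}Z\leq2\e N$. The variable $Z$ depends on at most $KN$ of the $\xi$'s. Each of them enters at most $K$ of the events $E_i$, since for fixed $Q$ the sets $\sigma^iQ$ are distinct as well. By Proposition~\ref{P:Mc},
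\[
{\mathbb P}(Z\geq3\e N)\leq e^{-2\kappa N}.
\]
Hence, with probability greater than $1/2$, we have $Z<3\e N$ for all patterns in $\Pi$ at once. The expected value of $\mu(\{f_{m+1}-f_m>2^{-m}\})$ is $\e$, so (A3) holds with probability at least $1/2$. We fix values of the $\xi_Q$ for which both statements are true.

{\em Step 4.} We verify (A2) for $m+1$. Take a configuration of size at most $K$ in $Y_{m+1}$, together with its pattern from Step 2. Let $I$ be the set of its $(m+1)$-hits in $[0,N)$. By \eqref{E:par}, $K\tau\max f_{m+1}\leq\e$, so $E_i$ occurs for each $i\in I$ satisfying \eqref{E:appr}. Let $I'$ be the set of those $i\in I$ that satisfy \eqref{E:appr} and are exceptional. By Steps 2 and 3,
\begin{equation}\label{E:II'}
|I|\leq|I'|+5\e N .
\end{equation}
Put $D_Q(i)=\sum_{j\colon Q_j=Q}b_j(i)$. For $i\in I'$, we have
\[
\sum_Q|D_Q(i)-d_Q(i)|\leq K\tau\leq\min(\e/F,2^{-M}),
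\]
and therefore
\begin{enumerate}
\item[(a)] $|\sum_QD_Q(i)f_m(\sigma^iQ)-1|\leq\rho_{m+1}+3\e$;
\item[(b)] $|D_Q(i)|\leq B_m-1$ for all $Q$;
\item[(c)] $|D_Q(i)|\geq2^{1-M}$ for at most $K_m$ sets $Q$.
\end{enumerate}

By \eqref{E:freq}, for all but at most $2\e N$ indices $s\in[0,N)$, the points $\sigma^sx$ and $\sigma^sy_j$ all lie in $Y'\cap G$. We show that for such $s$
\begin{equation}\label{E:block}
|I'\cap[s,s+n)|\leq\zeta_mn .
\end{equation}
We may assume that there is $i_0\in I'\cap[s,s+n)$. For each $Q$, let $y_Q$ be one of the points $y_j$ lying in $Q$, and define
\[
D'_Q(i)=D_Q(i_0)\,u_Q(i),\quad\hbox{where}\quad u_Q(i)=\frac{w_i(y_Q)}{w_{i_0}(y_Q)}\,\frac{w_{i_0}(x)}{w_i(x)} .
\]
Let $i\in[s,s+n)$. By \eqref{E:coc} and \eqref{E:Y'}, $|u_Q(i)|\leq C^4$. If $Q_j=Q$, then by \eqref{E:coc} and \eqref{E:osc}, $b_j(i)$ is the product of $b_j(i_0)u_Q(i)$ and two numbers within $\gamma$ of $1$. Since $|b_j(i_0)|\leq B$, it follows from \eqref{E:par} that
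\[
\sum_Q|D_Q(i)-D'_Q(i)|\leq K\tau\leq\e/F .
\]
Let $\mathcal S$ be the family of those $Q$ with $|D_Q(i_0)|\geq2^{1-M}$. Then $|{\mathcal S}|\leq K_m$ by (c), and
\[
\sum_{Q\notin\mathcal S}|D'_Q(i)|\leq2^{1-M}KC^4\leq\e/F .
\]
Combining the last two estimates with (a) and (b), we see that each $i\in I'\cap[s,s+n)$ satisfies $|D'_Q(i)|\leq B_m$ for all $Q$, and
\[
\Bigl|\sum_{Q\in\mathcal S}D'_Q(i)f_m(\sigma^iy_Q)-1\Bigr|\leq\rho_{m+1}+5\e\leq\rho_m .
\]
Moreover, $D'_Q(i)=D'_Q(s)\,w_{i-s}(\sigma^sy_Q)/w_{i-s}(\sigma^sx)$. Thus $i-s$ is an $m$-hit of the configuration formed by $\sigma^sx$, the points $\sigma^sy_Q$, and the scalars $D'_Q(s)$, for $Q\in\mathcal S$. This configuration lies in $Y_m$ and has size at most $K_m$, so (A2) gives \eqref{E:block}.

By Lemma~\ref{L:count} and $n\leq\e N$, we get $|I'|\leq(\zeta_m+3\e)N$. Now \eqref{E:II'} yields $|I|\leq\zeta_{m+1}N$, and the construction is complete.

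By (A3) and the Borel--Cantelli lemma, $(f_m)$ increases almost everywhere to a finite, strictly positive function $f$.

\smallskip

\noindent{\bf Proof of the estimate.} Let $S$ commute with $T$, and take $g_n$ and $\pi_n$ from Proposition~\ref{P:Kw}. For almost every $x$, we have the finitely supported measure $r_x=\sum_ng_n(x)\delta_{\pi_n(x)}$, whose total variation is at most $\Gamma(x)=\sum_n|g_n(x)|<\infty$. For a Borel function $h$, the equality $T^iSh=ST^ih$ reads
\[
w_i(x)\int h\,dr_{\sigma^ix}=\int w_i\cdot(h\circ\sigma^i)\,dr_x\quad\hbox{for almost every }x .
\]
Apply it to the indicators of the sets in a countable algebra of Borel sets that separates points. We conclude that the following holds for almost every $x$ and all $i\geq0$. If $r_x=\sum_{j=1}^kc_j\delta_{y_j}$ with distinct $y_j$ and non-zero $c_j$, then
\[
r_{\sigma^ix}=\sum_{j=1}^kb_j(i)\,\delta_{\sigma^iy_j},
\]
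where $b_j(i)$ are the coefficients of the configuration formed by $x$, the $y_j$, and the $c_j$. The points $\sigma^iy_j$ are distinct, so $|b_j(i)|\leq\Gamma(\sigma^ix)$. Hence, for almost every $x$, the index $i$ is an $m$-hit of this configuration whenever $\sigma^ix$ belongs to
\[
H_m=\{\Gamma\leq B_m\}\cap\{|Sf_m-1|\leq1/4\}.
\]

By (A1), almost every point lies in $Y_m$ for all large $m$. Preimages of null sets under the $\pi_n$ are null. So, for almost every $x$ and all large $m$, the configuration above lies in $Y_m$ and has size at most $K_m$, and (A2) gives $\fr_{N_m}(H_m,x)\leq1/4$. Integrating, we get $\limsup_m\mu(H_m)\leq1/4$. Since $B_m\to\infty$ and $Sf_m\to Sf$ in measure, the theorem follows. \qed

\section{Arbitrary measure preserving transformations}

\subsection{Statement of the main result}

\begin{theorem}\label{T:all}
Let $\sigma\colon X\to X$ be measure preserving and let $w\in L^0$. The operator $Tf=w\cdot(f\circ\sigma)$ has a non-trivial closed invariant subspace in $L^0$.
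\end{theorem}

Since $L^0$ depends only on the measure class of $\mu$, it is enough that $\sigma$ preserve a probability measure equivalent to $\mu$. The essential case not covered by Section~\ref{S:zero} is the following one.

\begin{proposition}\label{P:pos}
Let $\sigma$ be an ergodic automorphism of positive, possibly infinite, entropy, and assume that $w$ vanishes nowhere. There is a non-zero $f\in L^0$ such that, for every polynomial $p$,
\[
\mu(\{|p(T)f-1|<1/2\})\leq1/4 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:all} from Proposition~\ref{P:pos}]
We may assume that $T$ is non-zero and has dense range. Then $w\neq0$ almost everywhere. The range of $T$ consists of the products of $w$ with the functions measurable with respect to $\sigma^{-1}\mathcal B$, where $\mathcal B$ is the family of Borel sets. This space is closed, so $\sigma^{-1}{\mathcal B}=\mathcal B$ modulo null sets, and $\sigma$ agrees almost everywhere with an automorphism.

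If $\sigma$ has an invariant set of measure strictly between $0$ and $1$, take the functions supported by that set. If $\sigma$ is ergodic with zero entropy, use Corollary~\ref{C:hyper}. In the remaining case, take the closed linear span of $\{T^if\colon i\geq0\}$, with $f$ from Proposition~\ref{P:pos}.
\end{proof}

\subsection{More background results}

We need Sinai's factor theorem \cite{Si}.

\begin{proposition}\label{P:Si}
Let $\sigma$ be an ergodic automorphism. Let $\nu$ be a probability distribution on a countable set $\Sigma$ whose Shannon entropy is smaller than the entropy of $\sigma$. There is a Borel map $\xi\colon X\to\Sigma$ such that the maps $\xi\circ\sigma^l$, $l\in\mathbb Z$, are independent with distribution $\nu$.
\end{proposition}

Given such a $\xi$, we say that $A\subseteq X$ {\em depends on $D$ coordinates} if it is measurable with respect to $(\xi\circ\sigma^l)_{l\in E}$ for some $E\subseteq\mathbb Z$ with $|E|\leq D$. The point of the next lemma is that its bound does not depend on the position of $E$.

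\begin{lemma}\label{L:cheb}
If $A$ depends on $D$ coordinates and $\e>0$, then
\[
\mu(\{x\colon\fr_N(A,x)>\mu(A)+\e\})\leq\frac{D^2}{\e^2N}.
\]
\end{lemma}

\begin{proof}
The sets $\sigma^{-i}A$ and $\sigma^{-i'}A$ are independent unless $i-i'\in E-E$. So the variance of $\fr_N(A,\cdot)$ is at most $D^2/N$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Proof of Proposition~\ref{P:pos}}

The numbers $K_m$ and $R_m$ are defined anew in this proof. For $0<\delta<1$ and $m\geq0$, put
\[
\delta_m=2^{-m}\delta,\qquad K_m=\lceil\delta_{m+1}^{-1}\log(1/\e_m)\rceil,\qquad R_{m+1}=\lceil2K_{m+1}^2/\e_m\rceil .
\]
Let $\Sigma$ consist of the symbol $0$, with mass $1-\delta$, and of the pairs $(m,r)$ with $m\geq1$ and $1\leq r\leq R_m$, with masses $\delta_m/R_m$. We have $\log(R_m/\delta_m)=O(m+\log(1/\delta))$ with an absolute constant, so the entropy of this distribution tends to $0$ with $\delta$. Fix $\delta$ for which Proposition~\ref{P:Si} applies, and take $\xi$ from that proposition. Define $r_m(x)=r$ if $\xi(x)=(m,r)$, and $r_m(x)=0$ if $\xi(x)$ is not of this form.

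Below, $J$ denotes a finite set of non-negative integers. Let $U_m(J,N)$ be the set of all $x$ such that $\fr_N(A,x)\leq\mu(A)+\e_m$ for every set $A$ measurable with respect to $(r_{m+1}\circ\sigma^j)_{j\in J}$. For $|J|\leq K_{m+1}$, the number of such sets $A$ is bounded independently of $J$. So, by Lemma~\ref{L:cheb}, there is a positive integer $N_m^*$ with
\begin{equation}\label{E:U}
\mu(U_m(J,N))\geq1-\e_m\quad\hbox{for }N\geq N_m^*\hbox{ and }|J|\leq K_{m+1}.
\end{equation}

Put $\lambda_m=2+2^{-m}$. Once a non-negative function $f_m$ has been defined, we associate with $J$, with $x\in X$, with positive numbers $c=(c_j)_{j\in J}$, and with $i\geq0$ the {\em terms}
\begin{equation}\label{E:terms}
t_*=1\quad\hbox{and}\quad t_j=c_j\Bigl|\frac{w_i(\sigma^jx)}{w_i(x)}\Bigr|f_m(\sigma^{i+j}x),\quad j\in J .
\end{equation}
We call $i$ an {\em $m$-tie} of $(J,x,c)$ if the largest term is at most $\lambda_m$ times the sum of the other terms.

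\smallskip

\noindent{\bf Construction of the function.} We find simple Borel functions $f_m$, integers $N_m\geq N_m^*$ and $D_m$, and Borel sets $Y_m$ and $A_m(J)$, for $|J|\leq K_m$, such that
\begin{enumerate}
\item[(B1)] $f_m\geq1$ on $\{r_1+\cdots+r_m>0\}$, and $f_m=0$ elsewhere;
\item[(B2)] $\mu(X\setminus Y_m)<\e_m/(K_{m+1}+1)$;
\item[(B3)] $A_m(J)$ depends on $D_m$ coordinates and $\mu(X\setminus A_m(J))\leq2^{-K_{m+1}}\e_m$;
\item[(B4)] if $x\in A_m(J)\cap Y_m$ and $\sigma^jx\in Y_m$ for all $j\in J$, then, for every $c$, the triple $(J,x,c)$ has at most $\zeta_mN_m$ $m$-ties in $[0,N_m)$.
\end{enumerate}
Start with $f_0=0$, $N_0=N_0^*$, $D_0=1$, and $Y_0=A_0(J)=X$; there are no $0$-ties. Assume that the objects with index $m$ are given. As before, write $\e=\e_m$, $K=K_{m+1}$, $n=N_m$, and $F=1+\max f_m$.

{\em Step 1.} We define the objects with index $m+1$. Choose $C\geq 1$ so that the set $Y'$ given by \eqref{E:Y'} satisfies $\mu(X\setminus Y')<\e/(K+1)$. Choose $\Lambda>1$ with
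\begin{equation}\label{E:Lam}
C^2F\leq\Lambda^{1/4}\quad\hbox{and}\quad K\Lambda^{-1/2}\leq\lambda_{m+1}^{-1}-\lambda_m^{-1}.
\end{equation}
Let $f_{m+1}=\Lambda^{r_{m+1}}$ on $\{r_{m+1}>0\}$, where $f_m$ vanishes, and let $f_{m+1}=f_m$ elsewhere. For $|J|\leq K$, put
\[
A'(J)=U_m(J,n)\cap\bigcap\{A_m(J')\colon J'\subseteq J,\ |J'|\leq K_m\}.
\]
This set depends on $D'=Kn+2^KD_m$ coordinates. By \eqref{E:U} and (B3), its complement has measure at most $2\e$. Define
\begin{align*}
A_{m+1}(J)&=\{x\colon\fr_N(X\setminus A'(J),x)\leq3\e\},\\
Y_{m+1}&=\{x\colon\fr_N(X\setminus Y',x)\leq\e/(K+1)\}.
\end{align*}
By the ergodic theorem and Lemma~\ref{L:cheb}, we can fix $N=N_{m+1}\geq\max(N^*_{m+1},n/\e)$ so that (B2) and (B3) hold for $m+1$, with $D_{m+1}=ND'$. Condition (B1) is clear.

{\em Step 2.} We count ties on short intervals. Let $|J|\leq K$, let $x\in A'(J)\cap Y'$, and assume that $\sigma^jx\in Y'$ for $j\in J$. We show that, for every $c$, the triple $(J,x,c)$ has at most $(\zeta_m+3\e)n$ $(m+1)$-ties in $[0,n)$.

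Write $c_j=\Lambda^{\alpha_j}$, and let $J'\subseteq J$ consist of $\min(|J|,K_m)$ indices with the largest $\alpha_j$. Put $\alpha_*=q_*=0$. Call a vector $(q_j)_{j\in J}$ of non-negative integers {\em separating} if
\begin{enumerate}
\item[(a)] $|\alpha_j+q_j-\alpha_{j'}-q_{j'}|\geq1$ whenever $q_j>0$ and $j'\in J\cup\{*\}$ differs from $j$;
\item[(b)] $J'=J$, or $q_j>0$ for some $j\in J'$.
\end{enumerate}
The functions $r_{m+1}\circ\sigma^j$, $j\in J$, are independent. Given $q_{j'}$, at most two positive values of $q_j$ violate the inequality in (a). So the set of $y$ for which $(r_{m+1}(\sigma^jy))_{j\in J}$ is not separating has measure at most
\[
2K^2/R_{m+1}+(1-\delta_{m+1})^{K_m}\leq2\e .
\]
Since $x\in U_m(J,n)$, the vector $q_j=r_{m+1}(\sigma^{i+j}x)$, $j\in J$, is separating for all but at most $3\e n$ indices $i\in[0,n)$. By (B4), it now suffices to prove that if such an $i$ is an $(m+1)$-tie of $(J,x,c)$, then it is an $m$-tie of $(J',x,c\upharpoonright J')$.

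Consider the terms \eqref{E:terms} formed with $f_{m+1}$, and let $t$ be the largest one. By \eqref{E:Y'}, (B1), and \eqref{E:Lam}, each non-zero term satisfies
\begin{equation}\label{E:log}
|\log_\Lambda t_j-\alpha_j-q_j|\leq1/4,\qquad j\in J\cup\{*\}.
\end{equation}
Thus, by (a), a term with $q_j>0$ differs from each other non-zero term by a factor of at least $\Lambda^{1/2}$. If such a term were the largest, the others would add up to at most $K\Lambda^{-1/2}t<t/\lambda_{m+1}$, and $i$ would not be a tie. Hence $t_j\leq\Lambda^{-1/2}t$ whenever $q_j>0$.

The same bound holds when $j\in J\setminus J'$ and $q_j=0$. Indeed, (b) gives $j'\in J'$ with $q_{j'}\geq1$. As $\alpha_{j'}\geq\alpha_j$, \eqref{E:log} yields $t_j\leq\Lambda^{-1/2}t_{j'}\leq\Lambda^{-1/2}t$.

Delete the terms of these two kinds. Apart from zeros, what remains are exactly the terms of $(J',x,c\upharpoonright J')$ formed with $f_m$. The largest of them is still $t$, and by \eqref{E:Lam} the others add up to at least
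\[
t/\lambda_{m+1}-K\Lambda^{-1/2}t\geq t/\lambda_m .
\]
So $i$ is an $m$-tie, as required.

{\em Step 3.} We verify (B4) for $m+1$. Let $J$, $x$, and $c$ be as in that condition. For all but at most $4\e N$ indices $s\in[0,N)$, the point $\sigma^sx$ satisfies the assumptions of Step 2. By \eqref{E:coc}, $s+i$ is a tie of $(J,x,c)$ exactly when $i$ is a tie of $(J,\sigma^sx,c')$, where $c'_j=c_j|w_s(\sigma^jx)/w_s(x)|$. By Step 2 and Lemma~\ref{L:count}, the number of $(m+1)$-ties in $[0,N)$ is at most
\[
(\zeta_m+3\e+4\e)N+n\leq\zeta_{m+1}N .
\]
This completes the construction.

At each point, the sequence $(f_m)$ changes its value at most once. Let $f$ be its limit. It is non-zero on a set of measure $\delta$.

\smallskip

\noindent{\bf Proof of the estimate.} Write $p(z)=\sum_{j\in J}a_jz^j$ with all $a_j\neq0$, and let $m$ be so large that $|J|\leq K_m$. Given $x$, put $c_j=|a_jw_j(x)|$. By \eqref{E:coc}, the terms \eqref{E:terms} are the absolute values of the summands in
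\[
p(T)f_m(\sigma^ix)-1=\sum_{j\in J}a_jT^jf_m(\sigma^ix)-1 .
\]
If $i$ is not an $m$-tie, then the largest term, which is at least $1$, exceeds twice the sum of the others. The displayed sum then has absolute value at least $1/2$. So (B4) shows that the set $H_m=\{|p(T)f_m-1|<1/2\}$ satisfies $\fr_{N_m}(H_m,x)\leq1/4$ for all $x$ as in (B4). By (B2) and (B3), the remaining points form a set of measure at most $2\e_m$. Integrating, we get $\mu(H_m)\leq1/4+2\e_m$. Since $p(T)f_m\to p(T)f$ in measure, the proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{An} Anthropic, counterexample to the invariant subspace problem on $\ell^2$, with a Lean 4 formalization, December 2, 2026; see the account in \cite{Qu}.

\bibitem{Da} A. M. Davie, {\em Invariant subspaces for Bishop's operators}, Bull. London Math. Soc. 6 (1974), 343--348.

\bibitem{En} P. Enflo, {\em On the invariant subspace problem for Banach spaces}, Acta Math. 158 (1987), 213--313.

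\bibitem{Fu} H. Furstenberg, {\em Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{GM} E. A. Gallardo-Guti\'errez, M. Monsalve-L\'opez, {\em All Bishop operators have hyperinvariant subspaces}, arXiv:2612.00252.

\bibitem{HS} U. Haagerup, H. Schultz, {\em Invariant subspaces for operators in a general ${\rm II}_1$-factor}, Publ. Math. Inst. Hautes \'Etudes Sci. 109 (2009), 19--111.

\bibitem{KPR} N. J. Kalton, N. T. Peck, J. W. Roberts, {\em An $F$-space Sampler}, London Math. Soc. Lecture Note Ser. 89, Cambridge University Press, 1984.

\bibitem{Kw} S. Kwapie\'n, {\em On the form of a linear operator in the space of all measurable functions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 21 (1973), 951--954.

\bibitem{Ma} G. W. MacDonald, {\em Invariant subspaces for Bishop-type operators}, J. Funct. Anal. 91 (1990), 287--311.

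\bibitem{Mc} C. McDiarmid, {\em On the method of bounded differences}, in: Surveys in Combinatorics, 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge University Press, 1989, 148--188.

\bibitem{Op} OpenAI, {\em Invariant-projection counterexamples for every irrational rotation}, preprint, 2026, github.com/openai/math.

\bibitem{Qu} {\em Quasinilpotent counterexamples to the invariant subspace problem on reflexive $L^p$ spaces}, arXiv:2612.12033.

\bibitem{Re} C. J. Read, {\em A solution to the invariant subspace problem}, Bull. London Math. Soc. 16 (1984), 337--401.

\bibitem{Shi} P. Shields, {\em The Theory of Bernoulli Shifts}, University of Chicago Press, 1973.

\bibitem{Sh} S. Shkarin, {\em Hypercyclic and mixing operator semigroups}, arXiv:1209.0974.

\bibitem{Si} Ya. G. Sinai, {\em On a weak isomorphism of transformations with invariant measure}, Mat. Sb. 63 (1964), 23--42.

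\bibitem{Tc} A. Tcaciuc, {\em Hyperinvariant subspaces for Bishop operators on $L^p[0,1)$}, arXiv:2612.04221.

\end{thebibliography}

\end{document}
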